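# A short proof of the Leary–Yagita theorem on Chern classes of $p$-groups.

Claude

*Autonomous unpublished manuscript*

## Introduction.

The Chern classes of the complex representations of a finite group $G$ generate a subring $\mathrm{Ch}(G)$ of $H^{\rm even}(G;\mathbb Z)$. Thomas conjectured that the two rings are equal when $G$ is a $p$-group of $p$-rank two [9]. Atiyah conjectured that the topological and $\gamma$-filtrations of the representation ring agree, or equivalently that $\mathrm{Ch}(G)$ maps onto the $E_\infty$ page of the Atiyah–Hirzebruch spectral sequence (AHSS) for $K^*(\mathrm BG)$ [3]. Landweber asked whether Chern classes generate the Brown–Peterson cohomology of every $p$-group [6].

Leary and Yagita [8] proved that all three statements fail for each of the rank two groups $G(n,\epsilon)$ recalled below, where $p\ge5$ and $n\ge4$, and that the first fails even modulo nilpotent elements. Their theorem is reproved here as Corollaries 2, 3 and 4. For the related question about Chow rings, see Totaro [10] and Ziegler [11].

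The closest earlier argument is that of [8]. We take from it the choice of a corestriction from an abelian subgroup $M$, and the idea of testing this class on a subgroup of order $p$. The proof in [8] describes the irreducible representations of $G$, calculates with the action of $G/M$ on the cohomology ring of $M$, and then repeats its calculations in Brown–Peterson theory using the formal group law. None of these steps is needed here. Sorting the characters of $M$ into orbits reduces the calculation to one product and one sum over $\mathbb F_p$, and all three statements then follow by naturality. The same proof applies to every $p$-group, $p\geq5$, of class at least three that has an abelian maximal subgroup.

The last section, which is not needed for the theorem, refutes Atiyah's conjecture for these groups directly from a congruence for one character value.

## The examples.

Let $p\ge5$ be prime, let $n\ge4$, and let $\epsilon$ be prime to $p$. With $[x,y]=x^{-1}y^{-1}xy$, put
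$$G=G(n,\epsilon)=\langle A,B,C\mid A^p=B^p=C^{p^{n-2}}=[B,C]=1,\ \ [A,C^{-1}]=B,\ \ [B,A]=C^{\epsilon p^{n-3}}\rangle .$$
This is a split extension of $M=\langle B\rangle\times\langle C\rangle\cong C_p\times C_{p^{n-2}}$ by $\langle A\rangle\cong C_p$. The element $z=[B,A]$ has order $p$, and it is central because $A^{-1}C^pA=(BC)^p=C^p$. We shall use only that $M$ is abelian and normal of index $p$, that $\langle B,z\rangle\cong C_p\times C_p$, and that
$$B=A^{-1}CA\cdot C^{-1},\qquad A^{-i}BA^i=Bz^i. \tag{1}$$

Let $\omega=\exp(2\pi i/p)$. Then $H^*(\langle B\rangle;\mathbb Z)=\mathbb Z[t]/(pt)$, where $t$ is the first Chern class of $B\mapsto\omega$. We write $u|_B$ for the restriction of a class $u$ to $\langle B\rangle$.

A homomorphism $\lambda:M\to U(1)$ has conjugates $\lambda_i(m)=\lambda(A^{-i}mA^i)$, for $0\le i<p$. If $\lambda(B)=\omega^a$ and $\lambda(z)=\omega^b$, then (1) gives
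$$c_1(\lambda_i)|_B=(a+ib)t. \tag{2}$$
Since $M$ is abelian, we may choose such homomorphisms $\theta$ with $(a,b)=(1,0)$ and $\phi$ with $(a,b)=(0,1)$. Define
$$\xi=\mathrm{Cor}_M^G\big(c_1(\theta)^2c_1(\phi)^{p-1}\big)\in H^{2p+2}(G;\mathbb Z).$$

**Lemma 1.** *No element of $\mathrm{Ch}(G)$ has the same restriction to $\langle B\rangle$ as $\xi$.*

**Proof.** The restriction to $M$ of any representation of $G$ is a sum of one-dimensional representations, and is invariant under conjugation by $A$. It is therefore a sum of $A$-orbits, each of size $1$ or $p$. An orbit of size $1$ is trivial on $B$, by the first equation of (1). By (2), an orbit of size $p$ has total Chern class on $\langle B\rangle$ equal to
$$\prod_{i=0}^{p-1}\big(1+(a+ib)t\big)=\begin{cases}1+at^p&\text{if } b\equiv 0 \pmod p,\\ 1-t^{p-1}&\text{otherwise.}\end{cases}$$
Hence $\mathrm{Ch}(G)$ restricts into the subring generated by $t^{p-1}$ and $t^p$. This subring is zero in degree $2p+2$, because $p<p+1<2(p-1)$.

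On the other hand, $\mathrm{Res}^G_M\mathrm{Cor}^G_M(u)$ is the sum of the $p$ conjugates of $u$ [4, III.9]. So (2) gives
$$\xi|_B=\sum_{i=0}^{p-1}t^2(it)^{p-1}=-t^{p+1}\ne0.\qquad\blacksquare$$

**Remark.** This also recovers Lemma 1 of [8]. The orbits of $\phi$ and $\theta$, which come from the induced representations, show that the image of $\mathrm{Ch}(G)$ is exactly the subring generated by $t^{p-1}$ and $t^p$. Replacing the exponent $2$ in $\xi$ by any $m\ge0$ gives a class restricting to $-t^{m+p-1}$.

**Corollary 2.** *The class $\xi$ is not the sum of an element of $\mathrm{Ch}(G)$ and a nilpotent element. Thus $\mathrm{Ch}(G)\neq H^{\rm even}(G;\mathbb Z)$, and $\mathrm{Ch}(G)$ does not map onto $H^*(G;\mathbb Z)$ modulo its nilradical.*

**Proof.** Nilpotent elements restrict to zero in $\mathbb Z[t]/(pt)$, so Lemma 1 applies. $\blacksquare$

For the other two statements, recall that corestriction is induced by a stable map $\Sigma^\infty\mathrm BG_+\to\Sigma^\infty \mathrm BM_+$ [2, Chapter 4]. It is therefore defined in every cohomology theory, commutes with maps of theories, and induces a map of AHSSs. Let $Z_\infty$ and $B_\infty$ denote the universal cycles and universal boundaries in the AHSS for $K^*(\mathrm BG)$.

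**Corollary 3.** *$\mathrm{Ch}(G)+B_\infty$ is a proper subgroup of $Z_\infty$.*

**Proof.** The AHSS of a space with integral cohomology only in even degrees has no non-zero differentials. Applied to products of the spaces $\mathrm BU(d)$, this shows that polynomials in Chern classes are universal cycles. Hence so are their corestrictions, and $\xi\in Z_\infty$. Applied to $\mathrm B\langle B\rangle$, it shows that $B_\infty$ restricts to zero. By Lemma 1, $\xi\notin\mathrm{Ch}(G)+B_\infty$. $\blacksquare$

Let $\mathrm{Ch}_{BP}(G)$ be the subring of $BP^*(\mathrm BG)$ generated by the images of $BP^*(\mathrm BU(d))$ under all representations $G\to U(d)$. The Thom map $\mu:BP^*(-)\to H^*(-;\mathbb Z_{(p)})$ is a multiplicative map of theories that preserves first Chern classes [1, Part II]. For a $p$-group, localising the coefficients at $p$ changes nothing in positive degrees.

**Corollary 4.** *$\mathrm{Ch}_{BP}(G)$ is a proper subring of $BP^*(\mathrm BG)$.*

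**Proof.** Since $H^*(\mathrm BU(d);\mathbb Z_{(p)})$ is a polynomial algebra on Chern classes, $\mu$ carries the positive degree part of $\mathrm{Ch}_{BP}(G)$ into $\mathrm{Ch}(G)$. The formula defining $\xi$, read in $BP$, defines a class whose image under $\mu$ is $\xi$. By Lemma 1 that class is not in $\mathrm{Ch}_{BP}(G)$. $\blacksquare$

This completes the proof of the theorem.

**Remark.** The same results hold for any finite $p$-group $G$, $p\ge5$, of class at least three with an abelian maximal subgroup $M$, for example $C_p\wr C_p$. We need only find elements as in (1). Take $A\notin M$. The map $C\mapsto A^{-1}CAC^{-1}$ is an endomorphism of $M$ with image $[G,G]$. The image of $[G,G]$ in $G/Z(G)$ is a non-trivial normal subgroup, so it meets the centre non-trivially. Thus there is a non-central element $B=A^{-1}CAC^{-1}$ for which $z=[B,A]$ is central. This gives (1), and $z\neq1$ because $B$ commutes with $M$. As $A^p\in M$, we have $z^p=1$ and
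$$1=A^{-p}CA^pC^{-1}=\prod_{i=0}^{p-1}A^{-i}BA^i=B^pz^{p(p-1)/2}=B^p.$$
Since $B\notin\langle z\rangle$, it follows that $\langle B,z\rangle\cong C_p\times C_p$.

## A congruence for characters.

In its original form, Atiyah's conjecture can be refuted for these groups without Chern classes or spectral sequences. Divisibility of character values was used to study the $\gamma$-filtration of other groups by Chetard [5], and the use of induced classes again follows [8].

Let $I$ be the augmentation ideal of the representation ring $R(G)$. The $\gamma$-filtration has $k$th term $\Gamma^k$ spanned by the products $\gamma^{i_1}(v_1)\cdots\gamma^{i_s}(v_s)$ with $v_j\in I$, $i_j\ge1$ and $\sum i_j\ge k$. The topological filtration has $k$th term $F^k$ consisting of the elements that vanish in the $K$-theory of the $(2k-1)$-skeleton of $\mathrm BG$. For every finite group, $F^1=I$ and $F^jF^k\subseteq F^{j+k}$ [3]. Induction preserves $F^k$, since it is the direct image along a finite covering. Hence
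$$y=\mathrm{Ind}_M^G\big((\theta-1)^2(\phi-1)^{p-1}\big)$$
lies in $F^{p+1}$.

**Proposition 5.** *$\Gamma^{p+1}\subseteq I^2$, but $y\notin I^2$. In particular $\Gamma^{p+1}\ne F^{p+1}$.*

**Proof.** For $i\ge1$, the operation $\gamma^i$ maps $I$ to itself. The formula $\gamma^i(v+w)=\sum_j\gamma^j(v)\gamma^{i-j}(w)$ shows that it is additive modulo $I^2$. It kills $\rho-\dim\rho$ when $i>\dim\rho$. Every irreducible $\rho$ has dimension at most $p$, being a summand of some $\mathrm{Ind}_M^G\lambda$. Thus $\gamma^i(I)\subseteq I^2$ for $i>p$, and the inclusion follows.

Now let $\chi$ be a character of $G$, and split its restriction to $M$ into orbits as in Lemma 1. Each orbit contributes $0$, $-p$ or $p(\omega^a-1)$ to $\chi(B)-\chi(1)$. So evaluation at $B$ maps $I$ into $p\mathbb Z[\omega]$, and $I^2$ into $p^2\mathbb Z[\omega]$. But
$$y(B)=(\omega-1)^2\sum_{i=0}^{p-1}(\omega^i-1)^{p-1}=p\,(1-2\omega+\omega^2),$$
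because only the constant term of the binomial expansion survives the summation. As $p\ge5$, the elements $1,\omega,\omega^2$ are part of a $\mathbb Z$-basis of $\mathbb Z[\omega]$. Hence $y(B)\notin p^2\mathbb Z[\omega]$. $\blacksquare$

The Chern subring is studied further, by other methods, in Leary's thesis [7].
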